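# A short proof of Krylov's $W^{1,2}_p$ theorem for fully nonlinear parabolic equations under relaxed convexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krylov proved a global $W^{1,2}_p$ estimate and an existence theorem for $\partial_tu+H(u,Du,D^2u,t,x)=0$ when, for large Hessians, $H$ is close in the mean to convex operators. We give a short proof of both results from the classical theory alone. The estimate comes from bounding each superlevel set of the derivatives by a thin band of levels. Existence comes from Schauder's theorem, applied to Pucci's equation with a bounded penalty.

## 1. Results

### Setting

Let $\Omega\subset\mathbb R^d$ be a bounded open $C^{1,1}$ set. It satisfies the interior and exterior ball conditions with some radius $r_\Omega>0$. Let $\Pi=[0,T)\times\Omega$. Its parabolic boundary $\partial'\Pi$ consists of the lateral boundary and the slice $t=T$. Write $z=(t,x)$ and
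$$
q=d+1,\qquad C_r(z)=[t,t+r^2)\times B_r(x),\qquad C_r=C_r(0),\qquad Q_r(z)=C_r(z)\cap(\mathbb R\times\Omega).
$$
In $Q_r(z)$ we always have $x\in\Omega$. The average of $f$ over $E$ is $\langle f\rangle_E$.

Let $\mathbb S$ be the symmetric $d\times d$ matrices with the Euclidean norm. For $\delta\in(0,1]$, let $\mathbb S_\delta$ be those with eigenvalues in $[\delta,1/\delta]$. Pucci's operator is $\mathcal M(X)=\max_{a\in\mathbb S_\delta}\operatorname{tr}(aX)$. Put
$$
\mathcal E_\delta=\{A:\mathbb S\to\mathbb R\ :\ A(X)-A(Y)\le\mathcal M(X-Y)\text{ for all }X,Y\}.
$$
These are the Lipschitz functions with gradient in $\mathbb S_\delta$. The class is closed under maxima and under finite-valued infima. Its convex members that vanish at $0$ form a class $\mathcal C_\delta$, which is compact under locally uniform convergence.

Call $A(X,z)$ **$(\theta,\tau,R)$-convex** if for every $Q=Q_r(z)\subset\Pi$ with $r\le R$ there is $\bar F\in\mathcal C_\delta$ such that
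$$
\langle|A(X,\cdot)-\bar F(X)|\rangle_Q\le\theta|X|+\tau\qquad\text{for all }X\in\mathbb S.
$$

We study the problem
$$
\partial_tu+H(u,Du,D^2u,z)=0\ \text{ a.e. in }\Pi,\qquad u=g\ \text{ on }\partial'\Pi, \tag{1}
$$
under the following hypotheses, imposed for $z\in\Pi$.

* **(H1)** $F(s,X,z)$ is measurable in $z$ and $K_F$-Lipschitz in $X$, and $F(0,0,z)=0$. For some modulus of continuity $\omega_F$, we have $|F(s,X,z)-F(s',X,z)|\le\omega_F(|s-s'|)|X|$.
* **(H2)** $|H(s,\xi,X,z)-F(s,X,z)|\le\theta|X|+K_0(|s|+|\xi|)+\bar G(z)$.
* **(H3)** $F(s,\cdot,\cdot)$ is $(\theta,\tau,R_0)$-convex for every $s$.
* **(H4)** $H$ is measurable in $z$ and continuous in $(s,\xi,X)$, and $H(s,\xi,\cdot,z)\in\mathcal E_\delta$.

Fix $p\in(d+1,\infty)$, $g\in W^{1,2}_p(\Pi)$ and $0\le\bar G\in L_p(\Pi)$.

**Theorem 1 (estimate).** *There is $\theta=\theta(d,\delta,p)>0$ such that, under (H1)–(H3), every solution $u\in W^{1,2}_{d+1}(\Pi)$ of (1) belongs to $W^{1,2}_p(\Pi)$, and*
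$$
\|u\|_{W^{1,2}_p(\Pi)}\le N\Big(\|\bar G\|_{L_p(\Pi)}+\|g\|_{W^{1,2}_p(\Pi)}+\tau+\sup_\Pi|u|\Big).
$$
*Here $N$ depends only on $d,\delta,p,K_0,R_0,T,r_\Omega,\operatorname{diam}\Omega$ and on a number $R_u>0$ such that $\omega_F(\operatorname{osc}_Qu)\le\theta$ for all $Q=Q_r(z)\subset\Pi$ with $r\le R_u$.*

Theorem 1 does not assume that $H$ is elliptic.

**Theorem 2 (existence).** *There is $\theta=\theta(d,\delta,p)>0$ such that, under (H1)–(H4), problem (1) has a solution $u\in W^{1,2}_p(\Pi)$.*

These statements contain the a priori estimate and the existence theorem of Krylov [14]. In place of (H3), he assumes that for each $s$ and each $Q=Q_r(z)$ with $z\in\Pi$, $r\le R_0$, some $\bar F\in\mathcal C_\delta$ satisfies
$$
\Big\langle\sup_{\sigma>\tau_0}\sigma^{-1}|F(s,\sigma X,\cdot)-\bar F(\sigma X)|\Big\rangle_Q\le\theta\qquad\text{for }|X|=1 .
$$
Since (H1) gives $F(s,0,z)=0$, this implies (H3) with $\tau=(K_F+\sqrt d/\delta)\tau_0$. We take his two small parameters $\theta$ and $\hat\theta$ to be equal.

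### Previous work

Interior $L_p$ estimates for second derivatives are due to Caffarelli [4] and, for parabolic equations, to Wang [21]. Crandall, Kocan and Święch [6] proved solvability in local Sobolev spaces, and Winter [22] treated the global elliptic problem. VMO coefficients were handled by Bramanti and Cerutti [3] for linear parabolic equations, and by Dong, Krylov and Li [9] for a class that includes Bellman equations. Krylov introduced the relaxed convexity condition for elliptic equations in [12]. In [14] he obtained the parabolic estimate for $p>d+1$ and existence for $p>d+2$. See also his monograph [15].

I know of no approach at this generality other than that of [14]. Beyond the classical theory, it has two parts.

* The estimate uses Lin's $W^{2,\varepsilon}$ estimate [18] in parabolic form, a local Fefferman–Stein theorem and the maximal theorem. It treats the interior and the flattened boundary separately, and iterates over nested cylinders. The later weighted theory [8] uses the same main tools.
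* Existence uses an extension of the solvability theorem for cut-off equations [13]. That theorem rests on second-difference estimates for finite-difference equations [7].

### What is new

The contribution is the proof, which uses none of the tools in those two parts. Its inputs from PDE theory are the maximum principle, the Krylov–Safonov estimate and the Evans–Krylov theory, all of which [14] also uses. There are two new steps.

1. With $|Ju|=|\partial_tu|+|Du|+|D^2u|$, we prove for large $\lambda$ that
$$
|\{|Ju|>\lambda\}|\le N\,|\{(1-\varepsilon)\lambda\le|Ju|\le(1+\varepsilon)\lambda\}|+\text{a term involving the data},
$$
where $N$ is independent of $\varepsilon$. Integration in $\lambda$ gains a factor $\varepsilon$. It therefore suffices to control $Ju$ on a *fixed fraction* of each stopping cylinder, and a single contact set does this.

2. We solve a cut-off equation by placing $H$ inside a bounded penalty on the right-hand side of Pucci's equation. The Sobolev bounds for these approximations are then automatic.

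The proof also gives slightly more than is stated in [14]. Existence holds for all $p>d+1$, which is noted there only for $H$ independent of $Du$. The number $\theta$ does not depend on $\Omega$ or $K_F$, and (H3) has no supremum under the integral.

Several devices are borrowed. These are approximation by paraboloids [4], contact sets [19, 20], exit times with Vitali's lemma [1], and treating the boundary as a perturbed plane, as in [16]. In the existence proof they are Krylov's cut-off [13], the min–max representation [10], and monotone approximation [2].

## 2. Classical tools

A *paraboloid* is a polynomial $P(t,x)=k+at+b\cdot x+\frac12x\cdot Xx$. It *touches $w$ from above at $z$ in $E$* if $P\ge w$ in $E$ and $P(z)=w(z)$. Touching from below is defined in the same way. Put
$$
Jw=(\partial_tw,Dw,D^2w),\qquad \mathcal Lw=\partial_tw+\mathcal M(D^2w)+|Dw|,
$$
and norm $Jw$ by the sum of the norms of its entries.

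Call $A(X,z)$ *admissible* if it is measurable in $z$ and, for a.e. $z$, $A(\cdot,z)\in\mathcal E_\delta$ and $A(0,z)=0$. Differential inequalities are understood a.e., and "loc" means away from the parabolic boundary.

In (T2) and (T3), $Z=[t_1,t_2)\times U$ is a bounded cylinder and $w\in C(\bar Z)\cap W^{1,2}_{q,\rm loc}(Z)$.

**(T1) Sobolev functions** [5, 17]. Let $p\ge q$. The space $W^{1,2}_p(\Pi)$ embeds compactly in $\mathcal X=\{u\in C(\bar\Pi):Du\in L_p(\Pi)\}$. A function $u\in W^{1,2}_{q,\rm loc}$ has at a.e. $z$ a Taylor paraboloid $P$, meaning that $JP(z)=Ju(z)$ and $\sup_{C_r(z)}|u-P|=o(r^2)$.

**(T2) Maximum principle** [11, 17, 20]. Suppose that $w\le0$ on $\partial'Z$ and $\partial_tw+\mathcal M(D^2w)+K|Dw|\ge-f$ on $\{w>0\}$. Then $w\le N\|f\|_{L_q(Z)}$, where $N$ depends only on $d,\delta,K$ and a bound for $\operatorname{diam}Z$.

**(T3) Krylov–Safonov** [11, 17]. Suppose that $|\partial_tw+A(D^2w,z)|\le K|Dw|+f$ with $A$ admissible. Then a Hölder norm of $w$ on a compact subset of $Z$ is at most $N(\sup|w|+\|f\|_{L_q})$. The exponent and $N$ depend only on the quantities in (T2) and on the distance from the subset to $\partial'Z$. If $Z=\Pi$ and $w=0$ on $\partial'\Pi$, the bound holds on $\bar\Pi$, with constants depending only on $d,\delta,K,\Pi$.

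**(T4) Evans–Krylov** [11, 17, 21]; see also [16].

(a) Let $\bar F\in\mathcal C_\delta$, and let $V$ be $\mathbb R^d$ or an open half-space with $0\in\bar V$. Let $v\in C(\bar C_{1/4})$ vanish for $x\notin V$ and be a viscosity solution of $\partial_tv+\bar F(D^2v)=0$ in $C_{1/4}\cap\{x\in V\}$. Then the $C^{1+\alpha/2,2+\alpha}$ norm of $v$ on $C_{1/8}\cap\{x\in V\}$ is at most $N\sup|v|$. Here $\alpha\in(0,1)$ and $N$ depend only on $d,\delta$.

(b) For $f\in C_c^\infty((0,T)\times\Omega)$, the equation $\partial_tv+\mathcal M(D^2v)+f=0$ has a solution $v\in C(\bar\Pi)\cap C^{1,2}_{\rm loc}(\Pi)$ that vanishes on $\partial'\Pi$.

In Sections 3 and 4, the positive constants $c$ and $N$ depend only on $d$ and $\delta$.

## 3. The contact set

The following standard lemma is used for both theorems.

**Lemma 3.** *Let $C=C_r(z_0)$ with $r\le1$, and let $w\in W^{1,2}_q(C)$ satisfy $|w|\le\varepsilon r^2$. Let $\Gamma$ be the set of $z\in\bar C_{r/2}(z_0)$ at which $w$ is touched from above in $\bar C_{r/2}(z)$ by a paraboloid $P$ with*
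$$
\partial_tP=32\varepsilon,\qquad D^2P=64\varepsilon I,\qquad |DP(z)|\le33\varepsilon r .
$$

*(a) We have $\int_\Gamma(\varepsilon+|Jw|)^q\ge c\,\varepsilon^q|C|$.*

*(b) If $\mathcal Lw\ge-f$, where $f\ge0$ and $\langle f^q\rangle_C\le c\,\varepsilon^q$, then $|Jw|\le N\varepsilon$ on a subset of $C$ of measure at least $c|C|$.*

*Proof.* (a) Scale to $r=\varepsilon=1$ and $z_0=0$. Suppose first that $w$ is smooth; for this step we need only $|w|<2$. Put $v=w-32(|x|^2+t)$.

For $b\in B_1$ and $k\in(-3,-2)$, the function $v-b\cdot x-k$ is positive at the origin and negative outside $C_{1/2}$. Choose a point $(t,x)$ where it is nonnegative, with $t$ as large as possible. The function vanishes there and is nonpositive at all times $\ge t$. Hence $(t,x)\in\Gamma$, and $(b,k)=(Dv,\,v-x\cdot Dv)$ at that point. The map $(Dv,\,v-x\cdot Dv)$ has absolute Jacobian $|\partial_tv\det D^2v|$. The area formula gives
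$$
|B_1|\le N\int_\Gamma(1+|\partial_tw|+|D^2w|)^q .
$$

In general, take smooth $w_n\to w$ in $W^{1,2}_q(C)$, hence uniformly. Their contact sets satisfy $\limsup\Gamma_n\subset\Gamma$, so the inequality passes to the limit.

(b) By (T1), a.e. on $\Gamma$ we have $|Dw|\le33\varepsilon$, $\mu:=32\varepsilon-\partial_tw\ge0$ and $Y:=64\varepsilon I-D^2w\ge0$. Therefore
$$
-f\le\mathcal Lw\le N\varepsilon-\mu-\delta\operatorname{tr}Y ,
$$
and so $|Jw|\le N(\varepsilon+f)$ a.e. on $\Gamma$. By (a),
$$
\varepsilon^q|C|\le N\varepsilon^q\,|\Gamma\cap\{f\le\varepsilon\}|+N\int_Cf^q .
$$
This proves (b) when $c$ is small. ∎

## 4. Approximation by a paraboloid

The next lemma covers interior and boundary cylinders together. It is essential that its constant $c$ does not depend on $\varepsilon$.

**Lemma 4.** *For every $\varepsilon>0$ there are $\eta\in(0,\frac18)$ and $\kappa\in\{2^{-3},2^{-4},\dots\}$, depending only on $\varepsilon,d,\delta$, with the following property.*

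*Let $r_\Omega\ge1/\eta$ and $Q=Q_\rho(z)$ with $\rho\le1$. Let $u\in C(\bar Q)\cap W^{1,2}_{q,\rm loc}(Q)$ vanish on $\mathbb R\times\partial\Omega$. Let $A$ be admissible, $\bar F\in\mathcal C_\delta$, $f\ge0$, and $\ell=\ell(x)$ affine. Suppose that in $Q$*
$$
|\partial_tu+A(D^2u,\cdot)|\le\eta|Du|+f,\qquad |u-\ell|\le\rho^2,\qquad|D\ell|\le1,
$$
*and that*
$$
\langle f^q\rangle_Q\le\eta^q,\qquad \langle|A(X,\cdot)-\bar F(X)|\rangle_Q\le\eta(1+|X|)\quad\text{for all }X .
$$
*Then, with $r=\kappa\rho$, there is a paraboloid $P$ such that*
$$
\sup_{Q_r(z)}|u-P|\le\varepsilon r^2,\qquad \big|\{\zeta\in Q_r(z):|Ju(\zeta)-JP(z)|\le\varepsilon\}\big|\ge c\,r^{d+2}.
$$

*Proof.* **Step 1: normalization.** Take $z=0$ and put
$$
U=\Omega/\rho,\qquad \tilde u=\rho^{-2}u(\rho^2t,\rho x),\qquad \tilde\ell=\rho^{-2}\ell(\rho x),\qquad Z=[0,\tfrac14)\times(U\cap B_{1/2}).
$$
If $B_{1/2}\subset U$, set $w=\tilde u-\tilde\ell$ and $\phi\equiv1$.

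Otherwise, let $y$ be a point of $\partial U$ nearest to $0$. Let $\nu=-y/|y|$ be the inner normal there, and put $\phi(x)=\nu\cdot(x-y)$. The ball conditions give
$$
\{\phi>2\eta\rho\}\subset U\subset\{\phi\ge-2\eta\rho\}\qquad\text{within }B_1 .
$$
Let $b=\nu\cdot D\tilde\ell$, so that $|b|\le1/\rho$. On $\partial U\cap B_1$ we have $|b\phi|\le2\eta$ and $|\tilde\ell|\le1$. The function $\tilde\ell-b\phi$ is constant on lines parallel to $\nu$, and each such line through $B_{1/2}$ meets $\partial U\cap B_1$. Hence $|\tilde\ell-b\phi|\le2$ in $B_{1/2}$. Set $w=\tilde u-b\phi$.

In both cases $|w|\le3$ in $Z$, and $|w|\le2\eta$ at the points of $\bar Z$ with $x\in\partial U$. Writing $A$ and $f$ in the new variables, we have
$$
|\partial_tw+A(D^2w,\cdot)|\le\eta|Dw|+\eta+f,\qquad\|f\|_{L_q(Z)}\le N\eta. \tag{2}
$$

**Step 2: compactness.** Step 3 specifies $\kappa$ in terms of $\varepsilon,d,\delta$ only. Suppose that the lemma fails with this $\kappa$ along a sequence $\eta_n\to0$. After passing to a subsequence, $\phi_n\to\phi$ and $\bar F_n\to\bar F\in\mathcal C_\delta$ locally uniformly. Note that $\phi(0)\ge0$.

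We claim that
$$
|w_n|\le N(\phi_n^++\eta_n)\qquad\text{in }Z_n\cap\bar C_{1/4}. \tag{3}
$$
This is trivial if $\phi_n\equiv1$. Otherwise, fix $(t_0,x_0)$ in that set and let $\chi=\phi_n+2\eta_n$, which takes values in $[0,2]$ on $\bar Z_n$. Put
$$
\psi=48(|x-x_0|^2+t-t_0)+N_*\chi(3-\chi)+2\eta_n .
$$
For large $N_*=N_*(d,\delta)$ we have $\partial_t\psi+\mathcal M(D^2\psi)\le0$. By (2), $\mathcal L(\pm w_n-\psi)\ge-N\eta_n-f_n$. Also $\psi\ge|w_n|$ on the parabolic boundary of $Z_n\cap\{t\ge t_0\}$. Applying (T2) and evaluating at $(t_0,x_0)$ gives (3).

Extend $w_n$ by zero outside $Z_n$. By (3) and (T3), a subsequence converges uniformly on $\bar C_{1/4}$ to a continuous function $v$. It satisfies $|v|\le3$ and vanishes where $\phi\le0$.

For every paraboloid $P$, ellipticity and (2) give
$$
\mathcal L\big(\pm(w_n-P)\big)\ge\mp\big(\partial_tP+\bar F(D^2P)\big)-e_n,\qquad\|e_n\|_{L_q(Z_n)}\to0. \tag{4}
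$$
Here $e_n=\eta_n(1+|DP|)+f_n+|A_n(D^2P,\cdot)-\bar F(D^2P)|$. Its last term is bounded and tends to zero in $L_1$, hence in $L_q$.

It follows that $v$ is a viscosity solution of $\partial_tv+\bar F(D^2v)=0$ in $C_{1/4}\cap\{\phi>0\}$. Indeed, suppose that $v-P$ attains a strict maximum over a small cylinder $\bar C_\gamma(z_0)$ at $z_0$, while $\partial_tP+\bar F(D^2P)<0$. Then (4) and (T2) give
$$
(v-P)(z_0)\le\max_{\partial'C_\gamma(z_0)}(v-P),
$$
a contradiction. Minima are treated with the other sign in (4).

**Step 3: conclusion.** By (T4a), the Taylor paraboloid $P$ at the origin of $v|_{\{\phi\ge0\}}$ satisfies
$$
\partial_tP+\bar F(D^2P)=0,\qquad|D^2P|\le N,\qquad|v-P|\le N\kappa^{2+\alpha}\ \text{ in }\bar C_\kappa\cap\{\phi\ge0\}.
$$
Hence $|w_n-P|\le N\kappa^{2+\alpha}$ in $Z_n\cap C_\kappa$ for large $n$.

For large $n$ this set contains the cylinder $C_{\kappa/4}(0,\kappa D\phi/2)$. By (4), Lemma 3(b) applies to $w_n-P$ on that cylinder, with $N\kappa^\alpha$ in place of $\varepsilon$. Since $|JP-JP(0)|\le N\kappa$ in $C_\kappa$, we obtain
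$$
|Jw_n-JP(0)|\le N\kappa^\alpha
$$
on a subset of $Z_n\cap C_\kappa$ of measure at least $c\kappa^{d+2}$.

None of these constants depends on $\kappa$ or on the sequence. Choose $\kappa$ so that $N\kappa^\alpha\le\varepsilon$. Now add back the affine function and undo the scaling. This leaves the $\partial_t$ and $D^2$ components of the difference unchanged and multiplies the gradient component by $\rho_n\le1$. So the conclusion holds for large $n$, a contradiction. ∎

## 5. The estimate

**Proposition 5.** *There is $\theta_0=\theta_0(d,\delta,p)>0$ with the following property. Let $A$ be admissible and $(\theta_0,\tau,R)$-convex. Let $u\in C(\bar\Pi)$ vanish on $\partial'\Pi$ and belong to $W^{1,2}_q((0,T)\times\Omega')$ for all $\Omega'\Subset\Omega$. Suppose that*
$$
|\partial_tu+A(D^2u,z)|\le K_0|Du|+f,\qquad 0\le f\in L_p(\Pi). \tag{5}
$$
*Then*
$$
\|u\|_{W^{1,2}_p(\Pi)}\le N'\big(\|f\|_{L_p(\Pi)}+\tau+\sup|u|\big),
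$$
*where $N'$ depends only on $d,\delta,p,K_0,R,T,r_\Omega,\operatorname{diam}\Omega$.*

*Proof.* We fix $\varepsilon=\varepsilon(d,\delta,p)$ at the end. Take $\eta$ and $\kappa$ from Lemma 4 and set $\theta_0=\eta/2$. Replacing $u$ by $\sigma^{-2}u(\sigma^2t,\sigma x)$ with $\sigma$ small, we may assume that $r_\Omega\ge1/\eta$, $K_0\le\eta$ and $R,T\ge1$.

Extend $u$ and $f$ by zero for $t\ge T$, and reflect $A$ evenly across $t=T$. Then $u$ remains locally in $W^{1,2}_q$, and (5) persists. A cylinder $Q_\rho(t,x)$ that crosses $t=T$ folds, at most two-to-one, into $Q_\rho(T-\rho^2,x)$. So for all $z\in\Pi$ and $\rho\le1$, some $\bar F\in\mathcal C_\delta$ satisfies
$$
\langle|A(X,\cdot)-\bar F(X)|\rangle_{Q_\rho(z)}\le\eta|X|+2\tau. \tag{6}
$$

**Step 1: the size of $Ju$ at scale $r$.** For $r\le1$ and $x\in\Omega$, the set $B_r(x)\cap\Omega$ contains a ball of radius $r/2$. By equivalence of norms on paraboloids, there is $N_0=N_0(d)\ge1$ such that $|JP(z)|\le N_0r^{-2}\sup_{Q_r(z)}|P|$. Define
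$$
m_z(r)=\min_P\Big\{|JP(z)|+N_0r^{-2}\sup_{Q_r(z)}|u-P|\Big\}.
$$
The triangle inequality shows that, for *every* paraboloid $P$,
$$
\big|\,m_z(r)-|JP(z)|\,\big|\le N_0r^{-2}\sup_{Q_r(z)}|u-P|. \tag{7}
$$
In particular, (T1) gives $m_z(r)\to|Ju(z)|$ as $r\to0$, for a.e. $z$.

**Step 2: stopping.** Given $\lambda>0$ and $z\in\Pi$, call a dyadic radius $r\le1$ *good* if
$$
m_z(r)\le\lambda\qquad\text{and}\qquad\langle f^q\rangle_{Q_r(z)}\le(\eta\lambda)^q .
$$
Let $\lambda>\lambda_0:=N'(\|f\|_{L_p}+\tau+\sup|u|)$. If $N'$ is large, then $2\tau\le\eta\lambda$ and all dyadic $r\in[\kappa,1]$ are good (take $P=0$).

Put $\varepsilon'=5N_0\varepsilon$, assume $\varepsilon'\le\frac12$, and define
$$
\Phi_\lambda=\mathbf 1_{\{||Ju|-\lambda|\le\varepsilon'\lambda\}}+\Big(\frac f{\eta\lambda}\Big)^q\mathbf 1_{\{f>\eta\lambda/2\}}.
$$
This function vanishes for $t>T$.

For a.e. $z$ with $|Ju(z)|>\lambda$, some dyadic radius is not good. Let $r/2$ be the largest such radius. Then $r\le\kappa$, and both $r$ and $\rho=r/\kappa$ are good. We claim that
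$$
\int_{Q_r(z)}\Phi_\lambda\ge c(d,\delta)\,r^{d+2}. \tag{8}
$$

If $\langle f^q\rangle_{Q_{r/2}(z)}>(\eta\lambda)^q$, the second term of $\Phi_\lambda$ contributes at least $\frac12|Q_{r/2}(z)|$, and (8) holds.

Otherwise $m_z(r)\le\lambda<m_z(r/2)$. Let $\ell$ be the affine part at $z$ of a minimizer for $m_z(\rho)$. Then $|D\ell|\le\lambda$ and $|u-\ell|\le\lambda\rho^2$ in $Q_\rho(z)$. By (5) and (6), Lemma 4 applies to $u/\lambda$, with the operators $A(\lambda X,\cdot)/\lambda$ and $\bar F(\lambda X)/\lambda$. It gives a paraboloid $P$ such that

* $|u-P|\le\varepsilon\lambda r^2$ in $Q_r(z)$;
* $|Ju-JP(z)|\le\varepsilon\lambda$ on a subset of $Q_r(z)$ of measure at least $cr^{d+2}$.

By (7), both $m_z(r)$ and $m_z(r/2)$ are within $4N_0\varepsilon\lambda$ of $|JP(z)|$. So is $\lambda$, which lies between them. Hence $||Ju|-\lambda|\le\varepsilon'\lambda$ on that subset, and (8) holds again.

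**Step 3: covering and integration.** Apply Vitali's lemma to the parabolic balls $(t-r^2,t+r^2)\times B_r(x)$, which contain the cylinders $Q_r(z)$. From (8) we get
$$
|\{|Ju|>\lambda\}|\le N_1\int_\Pi\Phi_\lambda\qquad(\lambda>\lambda_0),\qquad N_1=N_1(d,\delta). \tag{9}
$$

Let $I_\Lambda=\int_\Pi\min(|Ju|,\Lambda)^p$, which is finite. For a fixed number $j\ge0$, consider the values $\lambda\in(0,\Lambda)$ with $|j-\lambda|\le\varepsilon'\lambda$. They are at most $2\min(j,\Lambda)$, and their $d\lambda/\lambda$-measure is at most $\log\frac{1+\varepsilon'}{1-\varepsilon'}\le3\varepsilon'$. Multiply (9) by $p\lambda^{p-1}$ and integrate over $(\lambda_0,\Lambda)$. Fubini's theorem gives
$$
I_\Lambda\le\lambda_0^p|\Pi|+3p\,2^pN_1\varepsilon'\,I_\Lambda+\frac{p\,2^{p-q}N_1}{(p-q)\,\eta^p}\int_\Pi f^p .
$$
Since $N_0$ and $N_1$ do not depend on $\varepsilon$, we can fix $\varepsilon$ so that $3p\,2^pN_1\varepsilon'\le\frac12$. Absorb the middle term and let $\Lambda\to\infty$. ∎

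### Proof of Theorem 1

We rewrite the equation with an admissible operator. Put
$$
F_1(X,z)=F(u(z),X,z),\qquad R=\min(R_0,R_u),\qquad e(X)=2\theta|X|+\tau .
$$
On $Q_r(z_0)$, use (H1) and (H3) with $s=u(z_0)$. This shows that $F_1$ is $(2\theta,\tau,R)$-convex.

Since $F_1$ is Lipschitz in $X$, a.e. $z$ is a Lebesgue point of $F_1(X,\cdot)$ for all $X$. Shrink the cylinders to such a point and use the compactness of $\mathcal C_\delta$. We obtain $\bar F_z\in\mathcal C_\delta$ with $|F_1(\cdot,z)-\bar F_z|\le e$. Define
$$
F_2(X,z)=\inf_{Y\in\mathbb S}\{F_1(Y,z)+e(Y)+\mathcal M(X-Y)\}.
$$
This is measurable in $z$, because countably many $Y$ suffice. Also $\bar F_z\le F_2\le F_1+e$. Thus $F_2(\cdot,z)\in\mathcal E_\delta$ and $|F_2-F_1|\le e$. So $F_3=F_2-F_2(0,\cdot)$ is admissible, and $|F_3-F_1|\le2\theta|X|+2\tau$.

By (H2), the function $w=u-g$ satisfies
$$
|\partial_tw+F_3(D^2w,z)|\le3\theta|D^2w|+K_0|Dw|+f,
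$$
where $f=\bar G+K_0|u|+2\tau+N(d,\delta,K_0)|Jg|$. Write $\partial_tw+F_3(D^2w,z)$ as $-\beta(z)$ times the right-hand side, with $\beta$ measurable and $|\beta|\le1$. Then $w$ satisfies (5) with
$$
A(X,z)=F_3(X,z)+3\theta\beta(z)|X| .
$$
If $6\theta\le\delta$, this operator is admissible and $(7\theta,3\tau,R)$-convex, with $\delta/2$ in place of $\delta$. Require also that $7\theta\le\theta_0(d,\delta/2,p)$. Proposition 5 and the bound $\sup|g|\le N\|g\|_{W^{1,2}_p}$ finish the proof. ∎

## 6. Existence

One lemma handles all three passages to the limit.

Call $u$ an **$h$-solution for $A$** if the following holds for a.e. $z$ with $\bar C_h(z)\subset\Pi$. Every paraboloid $P$ touching $u$ from above at $z$ in $\bar C_h(z)$ satisfies $\partial_tP+A(D^2P,z)\ge-h$. Every paraboloid touching from below satisfies $\partial_tP+A(D^2P,z)\le h$.

If $A(\cdot,z)\in\mathcal E_\delta$, then by (T1) a $W^{1,2}_p$ solution of $\partial_tu+A(D^2u,z)=0$ is an $h$-solution for every $h>0$.

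**Lemma 6.** *Let $u_n$ be $h_n$-solutions for $A_n$, where $h_n\to0$. Suppose that $u_n$ is bounded in $W^{1,2}_p(\Pi)$ and that $u_n\to u$ uniformly. Suppose that, for each $X$, the measurable functions $A_n(X,\cdot)$ converge a.e. to $A(X,\cdot)\in L_1(\Pi)$, and that $A(\cdot,z)\in\mathcal E_\delta$. Then $u\in W^{1,2}_p(\Pi)$ and $\partial_tu+A(D^2u,z)=0$ a.e.*

*Proof.* By weak compactness, $u\in W^{1,2}_p(\Pi)$, and we may assume that $\Psi_n=(1+|Ju_n|)^q$ converges weakly in $L_{p/q}$ to some $\Psi$. Almost every interior point $z_0$ is a Lebesgue point of $\Psi$ and of every $A(X,\cdot)$, and $u$ has a Taylor paraboloid $P_0$ there.

Suppose that $\partial_tP_0+A(D^2P_0,z_0)<0$. Choose $\varepsilon,\gamma>0$ so small that
$$
a+A(X,z_0)<-\gamma,\qquad\text{where }a=\partial_tP_0+32\varepsilon,\quad X=D^2P_0+64\varepsilon I .
$$
The set $E=\{z:a+A(X,z)\ge-\gamma\}$ has density zero at $z_0$.

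For small $r$ and then large $n$, we have $|u_n-P_0|\le\varepsilon r^2$ in $C_r(z_0)$. Let $\Gamma_n$ be the contact set of $u_n-P_0$ from Lemma 3. Once $h_n\le r/2$, the definition of an $h_n$-solution gives $a+A_n(X,\cdot)\ge-h_n$ a.e. on $\Gamma_n$. Hence $|\Gamma_n\setminus E|\to0$, and $\int_{\Gamma_n\setminus E}\Psi_n\to0$ by Hölder's inequality. Lemma 3(a) now gives, with $c'>0$ independent of $r$,
$$
c'r^{d+2}\le\limsup_n\int_{\Gamma_n}\Psi_n\le\int_{E\cap C_r(z_0)}\Psi=o(r^{d+2}).
$$
This is a contradiction. For the opposite inequality, apply the argument to $-u_n$ and $-A_n(-X,z)$. ∎

### Proof of Theorem 2

Take $\theta$ to be half of its value in Theorem 1. Replace $H$ and $F$ by
$$
H(s+g,\xi+Dg,X+D^2g,z)+\partial_tg\qquad\text{and}\qquad F(s+g(z),X,z).
$$
This preserves (H1), (H2) and (H4), with a larger $\bar G\in L_p$. Since $g$ is uniformly continuous, (H3) holds with $2\theta$ and a smaller $R_0$. So we may assume that $g=0$ and that the hypotheses of Theorem 1 hold. All solutions below vanish on $\partial'\Pi$.

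**Step 1: Pucci's equation.** For $f\in C_c^\infty((0,T)\times\Omega)$, the solution $v$ in (T4b) vanishes near $t=T$, by (T2). Proposition 5 and (T2) give $\|v\|_{W^{1,2}_p}\le N\|f\|_{L_p}$. By approximation, (T1) and Lemma 6, the equation
$$
\partial_tv+\mathcal M(D^2v)+f=0
$$
has a solution $v=\mathcal Rf$ with the same bound for every $f\in L_p(\Pi)$. By (T2) it is unique, and $\sup|\mathcal Rf-\mathcal Rf'|\le N\|f-f'\|_{L_q}$. Together with (T1), this shows that $\mathcal R:L_p\to\mathcal X$ is continuous and compact.

**Step 2: the cut-off equation.** Let $\operatorname{med}$ denote the middle one of three numbers. Fix $K>0$ and put
$$
H^K=\operatorname{med}(\mathcal M-K,\,H,\,\mathcal M+K)=\max\big(\mathcal M-K,\ \min(H,\mathcal M+K)\big).
$$
This operator satisfies (H4). We solve (1) with $H^K$ in place of $H$.

Let $e_1,\dots,e_d$ be the standard basis. For $u\in\mathcal X$, $a\in\mathbb S_\delta$ and $\bar C_h(z)\subset\Pi$, define
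$$
\Delta_h^au(z)=\frac{u(t+h^2,x)-u(z)}{h^2}+\sum_{i=1}^d\sum_\pm\frac{u(t,x\pm h\sqrt{\delta a}\,e_i)-u(z)}{\delta h^2},
$$
$$
S_hu(z)=\min_{|Y|\le1/h}\ \max_{a\in\mathbb S_\delta}\big\{\Delta_h^au(z)-\operatorname{tr}(aY)+H(u(z),Du(z),Y,z)\big\}.
$$
Set $S_hu=0$ at all other points of $\Pi$, and let $\pi(s)=\operatorname{med}(-1,s,1)$.

The minimum and maximum are over compact sets. So, by (H4) and dominated convergence, the map $u\mapsto\pi(S_hu/h)$ is continuous from $\mathcal X$ to $L_p$. Schauder's theorem therefore gives a fixed point of $f\mapsto K\pi(S_h\mathcal Rf/h)$ in $\{f\in L_p:|f|\le K\}$. Thus there is $u_h$ with
$$
\partial_tu_h+\mathcal M(D^2u_h)+K\pi(S_hu_h/h)=0,\qquad\|u_h\|_{W^{1,2}_p}\le NK, \tag{10}
$$
where $N$ does not depend on $h$.

To identify the limit, put
$$
H_h(X,z)=\min_{|Y|\le1/h}\{H(u_h(z),Du_h(z),Y,z)+\mathcal M(X-Y)\}.
$$
By ellipticity, $H_h(X,z)=H(u_h,Du_h,X,z)$ when $|X|\le1/h$. We claim that $u_h$ is an $h$-solution for $\operatorname{med}(\mathcal M-K,H_h,\mathcal M+K)$.

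Let $z$ be a point where (10) holds and $u_h$ has a Taylor paraboloid. Let $P$ touch $u_h$ from above at $z$ in $\bar C_h(z)\subset\Pi$. Write
$$
\mu=\partial_tP+\mathcal M(D^2P),\qquad\beta=\partial_tP+H_h(D^2P,z).
$$
All points used by $\Delta_h^a$ lie in $\bar C_h(z)$. Therefore
$$
\Delta_h^au_h(z)\le\Delta_h^aP(z)=\partial_tP+\operatorname{tr}(aD^2P),
$$
and so $S_hu_h(z)\le\beta$. Now (10) gives $\mu+K\pi(\beta/h)\ge0$. It follows that $\mu+K\ge0$, and that either $\beta\ge-h$ or $\mu-K\ge0$. In both cases $\operatorname{med}(\mu-K,\beta,\mu+K)\ge-h$. Touching from below is symmetric, so the claim holds.

By (10) and (T1), along some sequence $h\to0$ the functions $u_h$ converge uniformly and their gradients converge a.e. By Lemma 6, the limit $u^K\in W^{1,2}_p(\Pi)$ solves
$$
\partial_tu^K+H^K(u^K,Du^K,D^2u^K,z)=0 .
$$

**Step 3: removing the cut-off.** Put $G_0=K_0(|s|+|\xi|)+\bar G(z)$. By (H1) and (H2),
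$$
|H^K(s,\xi,0,z)|\le|H(s,\xi,0,z)|\le G_0 .
$$
Applying (T2) to $\pm e^{K_0t}u^K$ bounds $\sup|u^K|$ independently of $K$. Then (T3) gives a modulus of continuity for $u^K$ on $\bar\Pi$ that is independent of $K$.

Let $F^K=\max(F,\mathcal M-K)$. It satisfies (H1) with the same $\omega_F$. It satisfies (H3) with unchanged parameters, because each $\bar F$ can be replaced by $\max(\bar F,\mathcal M-K)\in\mathcal C_\delta$. Ellipticity gives $H\le\mathcal M+G_0$, so
$$
|H^K-F^K|\le|\min(H,\mathcal M+K)-F|\le|H-F|+G_0 .
$$
Thus (H2) holds for $H^K$ and $F^K$, with $2K_0$ and $2\bar G$. By Theorem 1, $u^K$ is bounded in $W^{1,2}_p(\Pi)$ independently of $K$.

By (T1), along some sequence $K\to\infty$ we have $u^K\to u$ uniformly and $Du^K\to Du$ a.e. Then, for each $X$,
$$
H^K(u^K,Du^K,X,z)\to H(u,Du,X,z)\qquad\text{a.e.}
$$
By Lemma 6, $u$ belongs to $W^{1,2}_p(\Pi)$ and solves (1). ∎
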